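\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fhr}{f_{\mathrm{HR}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rN}{\mathbf{N}}
\newcommand{\rP}{\mathbf{P}}
\newcommand{\rU}{\mathbf{U}}
\newcommand{\rW}{\mathbf{W}}
\newcommand{\rY}{\mathbf{Y}}

\title{Monotone Circuit Lower Bounds from Isolated Minterms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cavalar, Kumar and Rossman~\cite{CKR} proved that an explicit $n$-variate
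function of Harnik and Raz~\cite{HR} requires monotone circuits of size
$2^{\Omega(\sqrt n/\log n)}$. Their proof rests on the robust sunflower lemma
of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}. In this paper, we prove the same
bound for the same function without any sunflower lemma or spread lemma. We
count the minterms of a closed function directly: each one has a fair chance
of being the only minterm inside a sparse random set, and these events are
disjoint. The one tool we need is Harris's correlation inequality, whose short
proof we include. The argument also answers a question from~\cite{CKR} about
sunflowers with a weakened core.
\end{abstract}

\tableofcontents

\section{Introduction}

A Boolean circuit is \emph{monotone} if all its gates are $\mathsf{AND}$ and
$\mathsf{OR}$ gates. Such circuits compute functions whose value cannot drop
when an input bit is raised from $0$ to $1$. In contrast with general
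circuits, we know explicit functions for which they must be exponentially
large.

The first superpolynomial lower bound was Razborov's~\cite{Razborov}, for the
clique function. Exponential bounds soon followed, in the work of Alon and
Boppana~\cite{AB} and of Andreev~\cite{Andreev}, who reached
$\exp(n^{1/3-o(1)})$ for a function of $n$ variables. Harnik and
Raz~\cite{HR} obtained $\exp(\Omega((n/\log n)^{1/3}))$ for a function built
from random variables with bounded independence. The exponent $1/3$ stood
until Cavalar, Kumar and Rossman~\cite{CKR} showed that the Harnik-Raz
function needs size $\exp(\Omega(\sqrt n/\log n))$. The exponent $1/2$ remains
the best known for a function in $\mathsf{NP}$ (see~\cite{CFMSY2}).

Here we give a short, self-contained proof of the theorem of Cavalar, Kumar
and Rossman, with the same function and parameters and with explicit constants
(Theorem~\ref{thm:main}). To our knowledge, every earlier proof with exponent
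$1/2$ uses the robust sunflower lemma or a form of the spread lemma that
underlies it. We replace that ingredient by a few lines of elementary
probability (Lemma~\ref{lem:isolation}).

\subsection{Monotone circuit lower bounds with and without sunflowers}

In Razborov's \emph{approximation method}, each gate of a circuit is replaced
by a nearby function that has few small minterms. Sunflowers are the usual way
to show that such a function exists. Following Rossman~\cite{Rossman}, call a
family $\calF$ of two or more sets a \emph{$(\rho,\eps)$-robust sunflower} if
its \emph{core} $K=\bigcap\calF$ satisfies
\begin{equation}\label{eq:robust}
  \Pr[\,\exists F\in\calF : F\subseteq K\cup\rU\,] > 1-\eps,
\end{equation}
where $\rU$ contains each element independently with probability $\rho$. The
proof in~\cite{CKR} depends on the following theorem, which we state only for
comparison.

\begin{theorem}[\cite{ALWZ,Rao20,BCW}]\label{thm:robust}
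There is a constant $B$ such that, for all $\rho,\eps\in(0,1/2]$, every family
of at least $(B\log(\ell/\eps)/\rho)^\ell$ sets of size $\ell$ contains a
$(\rho,\eps)$-robust sunflower.
\end{theorem}

Later work has streamlined both this theorem and its use. Cavalar, Fabris,
Mukhopadhyay, Srinivasan and Yehudayoff~\cite{CFMSY1} distilled the
approximation argument into a general criterion, which takes a sunflower bound
as a hypothesis. Related arguments give strong lower bounds for
clique~\cite{BM,dRV} and for matching~\cite{CGRSS}. Rao~\cite{RaoMatching}
improved the bound for matching by means of a spread lemma for matchings, and
also simplified several earlier lower bounds. Theorem~\ref{thm:robust} itself
has proofs by coding~\cite{Rao20} and by second moments~\cite{MNSZ}, and an
elementary proof by counting~\cite{RaoStory}. All of these pass to a
\emph{spread} family and then show, over many rounds of random sampling, that
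the uncovered part of a typical member keeps shrinking.

Our proof has neither step. Let $\rW$ be a sparse random set, of density $p$.
We call a monotone function $h$ \emph{closed} if it accepts every small set
$A$ for which $h(A\cup\rW)=1$ is more likely than not. Take a small minterm
$S$ of a closed function. For each $i\in S$, the set
$(S\setminus\{i\})\cup\rW$ is rejected with probability at least $1/2$. These
$|S|$ events are positively correlated, and it follows that $S$ is the
\emph{only} minterm inside $\rW$ with probability at least $(p/2)^{|S|}$. No
two minterms can be isolated at the same time, so
\[
  \sum_S (p/2)^{|S|}\le 1 .
\]
This inequality is all that the approximation method needs.

The framework around this step is due to others. Closure operators go back
to~\cite{Razborov,AB}, and their probabilistic form to~\cite{Rossman}. The
positive test distribution and the estimates in Section~\ref{sec:test} are
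from~\cite{HR,CKR}, and the plan of the gate-by-gate argument is that
of~\cite{CKR}. Reducing an error probability by taking a union of independent
random sets is standard. Recovering a small set from its union with a random
set is the central idea of~\cite{ALWZ} and of Park and Pham~\cite{PP}, and
assigning disjoint events to the members of an antichain goes back to
Lubell~\cite{Lubell}. Our contribution is the observation that closedness and
Harris's inequality together isolate a minterm in a single step.

\subsection{Preliminaries}

Logarithms are in base $2$. We identify an input in $\{0,1\}^n$ with a subset
of $[n]$. A \emph{minterm} of a monotone function is an inclusion-minimal set
that it accepts. We write $\lceil A\rceil$ for the function that accepts
exactly the supersets of $A$. Gates have fan-in two, and the \emph{size} of a
circuit is its number of gates. A \emph{node} is a gate or an input variable.

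Random objects are set in boldface. A set $\rW\subseteq[n]$ is
\emph{$p$-random} if it contains each element independently with probability
$p$. An event is \emph{decreasing} if it remains true when elements are
removed from $\rW$. We use the following classical fact, which is proved in
Appendix~\ref{app:harris}.

\begin{lemma}[Harris's inequality~\cite{Harris}]\label{lem:harris}
If $D_1,\dots,D_m$ are decreasing events of a $p$-random set, then
$\Pr[D_1\cap\dots\cap D_m]\ge\Pr[D_1]\cdots\Pr[D_m]$.
\end{lemma}

\section{Harnik-Raz function}
\label{sec:hr}

We define the function $\fhr$, a random input $\rY$ that it almost always
accepts, and a random input $\rN$ that it almost always rejects. Given a small
circuit for $\fhr$, we take the closure at every gate and obtain a closed
function with two properties:
\begin{itemize}
  \item it usually rejects $\rN$, so its minterms are nonempty
        (Lemma~\ref{lem:negative});
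  \item it usually has a small minterm inside $\rY$
        (Lemma~\ref{lem:positive}).
\end{itemize}
No closed function has both properties (Corollary~\ref{cor:few}).

\subsection{The function}

Let $n$ be a prime, and identify $[n]$ with the field $\F_n$. Fix integers
$c<k<n$. For $P\in\F_n[x]$, put $S_P:=\{P(1),\dots,P(k)\}$. The Harnik-Raz
function is
\[
  \fhr := \bigvee \bigl\{\, \lceil S_P\rceil \;:\;
  \deg P\le c-1 \text{ and } |S_P|\ge k/2 \,\bigr\}.
\]
Until the end of Section~\ref{sec:lb}, we assume that $n$ is sufficiently
large and that
\begin{equation}\label{eq:params}
  k=\lfloor\sqrt n\rfloor, \qquad 2\le c\le \frac{k}{10\log n}.
\end{equation}
In particular, $n^c\le 2^{k/10}$ and $c=o(k)$.

\begin{remark}[The parameters of~\cite{CKR}]\label{rk:params}
Up to rounding, the choice in~\cite{CKR} is $k=\sqrt n$ and
$c=k/(18B\log n)$, with $B$ as in Theorem~\ref{thm:robust}. Taking $\ell=1$
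and $\rho\to0$ in that theorem shows that $B\ge\ln 2$. Hence $18B>12$, and
\eqref{eq:params} covers this choice.
\end{remark}

\subsection{Test distributions}
\label{sec:test}

Set $t:=\lfloor k/8\rfloor$ and $p:=1/(2t)$. Note that $k/n\le 1/k\le p/4$.

\begin{definition}[Test distributions]
The \emph{positive} test input is $\rY:=S_{\rP}$, where $\rP$ is a uniformly
random polynomial of degree at most $c-1$. The \emph{negative} test input is
\[
  \rN:=\rW_1\cup\dots\cup\rW_t,
\]
where $\rW_1,\dots,\rW_t$ are independent copies of a $p$-random set
$\rW\subseteq[n]$.
\end{definition}

\begin{lemma}[\cite{HR,CKR}]\label{lem:test}
The following hold.
\begin{enumerate}
  \item[(a)] $\Pr[\fhr(\rY)=1]=1-o(1)$.
  \item[(b)] $\Pr[\fhr(\rN)=1]=o(1)$.
  \item[(c)] $\Pr[A\subseteq\rY]\le(p/4)^{|A|}$ for every set $A$ with
             $|A|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolation, the values of $\rP$ at any $c$ distinct points are
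independent and uniform.

(a) The difference $k-|\rY|$ is at most the number of pairs $i<j$ in $[k]$
with $\rP(i)=\rP(j)$. This number has mean $\binom k2/n\le1/2$, so Markov's
inequality gives $\Pr[|\rY|<k/2]\le1/k$.

(b) Elements belong to $\rN$ independently, each with probability at most
$tp=1/2$. A union bound over the polynomials gives
$\Pr[\fhr(\rN)=1]\le n^c2^{-k/2}\le 2^{-2k/5}$.

(c) If $A\subseteq\rY$, then some injection $\pi\colon A\to[k]$ has
$\rP(\pi(a))=a$ for all $a\in A$. There are at most $k^{|A|}$ injections, and
each has this property with probability $n^{-|A|}$. Now use $k/n\le p/4$.
\end{proof}

\subsection{A closure operator}

We test closedness against the sparse set $\rW$, with threshold $1/2$. The
small error on $\rN$ will come from the $t$ independent copies of $\rW$ that
it contains.

\begin{definition}[Closed function]
A monotone function $h$ is \emph{closed} if, for every $A\subseteq[n]$ with
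$|A|<c$,
\[
  h(A)=0 \quad\Longrightarrow\quad \Pr[h(A\cup\rW)=0]\ge 1/2 .
\]
\end{definition}

\begin{lemma}[Approximation by closure]\label{lem:closure}
For every monotone $f$, there is a closed function $\cl(f)\ge f$ such that
$\Pr[\cl(f)(\rN)\ne f(\rN)]\le 2^{-c}$.
\end{lemma}

\begin{proof}
Start from $h=f$. While some set $A$ violates closedness, replace $h$ by
$h\vee\lceil A\rceil$, choosing the first such $A$ in a fixed order. No set is
used twice, so the process ends at a closed function $\cl(f)$ after at most
$1+n+\dots+n^{c-1}\le n^c$ steps.

A step changes the value at $\rN$ only if $A\subseteq\rN$ and $h(\rN)=0$. By
monotonicity, we then have $h(A\cup\rW_j)=0$ for every $j\in[t]$. These $t$
events are independent, and each has probability less than $1/2$ by the choice
of $A$. The total error is therefore at most
$n^c2^{-t}\le 2^{1-k/40}\le2^{-c}$.
\end{proof}

The next lemma takes the place of Theorem~\ref{thm:robust}.

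\begin{lemma}[Closed functions have few minterms]\label{lem:isolation}
If $h$ is closed, then
\[
  \sum_S (p/2)^{|S|}\le 1,
\]
where $S$ ranges over the minterms of $h$ of size at most $c$.
\end{lemma}

\begin{proof}
Let $E_S$ be the event that $S$ is the one and only minterm of $h$ contained
in $\rW$. These events are disjoint, so it is enough to prove that
$\Pr[E_S]\ge(p/2)^{|S|}$.

For $i\in S$, let $D_i$ be the event that $h$ rejects
$(S\setminus\{i\})\cup(\rW\setminus S)$. Since $h(S\setminus\{i\})=0$,
closedness and monotonicity give $\Pr[D_i]\ge1/2$. The events $D_i$ are
decreasing and depend only on $\rW\setminus S$. Hence, by Harris's inequality,
\[
  \Pr[\,S\subseteq\rW \text{ and every $D_i$ holds}\,]
  = p^{|S|}\,\Pr\Bigl[\,\bigcap_{i\in S}D_i\Bigr]
  \ge (p/2)^{|S|}.
\]
When this happens, $h(\rW\setminus\{i\})=0$ for every $i\in S$. Thus every
minterm inside $\rW$ contains $S$, and so equals $S$. That is, $E_S$ holds.
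\end{proof}

\begin{corollary}\label{cor:few}
Let $h$ be closed and let $a\ge0$. The probability that $\rY$ contains a
minterm $S$ of $h$ with $a\le|S|\le c$ is at most $2^{-a}$.
\end{corollary}

\begin{proof}
Summing over these minterms and using Lemmas~\ref{lem:test}(c)
and~\ref{lem:isolation}, we bound the probability by
$\sum_S(p/4)^{|S|}\le2^{-a}\sum_S(p/2)^{|S|}\le2^{-a}$.
\end{proof}

\subsection{The approximators}

Let $C$ be a monotone circuit of size $s$. We assign an \emph{approximator}
$\tilde g$ to each node $g$. An input variable is its own approximator. For a
gate $g=g_1\circ g_2$, where $\circ$ is $\vee$ or $\wedge$, let
\[
  \tilde g:=\cl(\tilde g_1\circ\tilde g_2).
\]
Write $\tilde C$ for the approximator of the output node.

\begin{lemma}[Negative inputs]\label{lem:negative}
We have $\Pr[\tilde C(\rN)\ne C(\rN)]\le s\,2^{-c}$.
\end{lemma}

\begin{proof}
If none of the $s$ closures changes the value at $\rN$, then by induction
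$\tilde g(\rN)=g(\rN)$ at every node. Apply Lemma~\ref{lem:closure} and the
union bound.
\end{proof}

\begin{lemma}[Positive inputs]\label{lem:positive}
The probability that $C(\rY)=1$ but $\rY$ contains no minterm of $\tilde C$ of
size at most $c/2$ is at most $s\,2^{-c/2}$.
\end{lemma}

\begin{proof}
Call an input $Y$ \emph{bad} if, for some gate $g$, it contains a minterm $S$
of $\tilde g$ with $c/2<|S|\le c$. By Corollary~\ref{cor:few}, the probability
that $\rY$ is bad is at most $s\,2^{-c/2}$.

Fix $Y$ that is not bad. We show by induction that, for every node $g$ with
$g(Y)=1$, the approximator $\tilde g$ has a minterm $S_g\subseteq Y$ with
$|S_g|\le c/2$. For a variable $x_i$, take $\{i\}$. If $g=g_1\vee g_2$, let
$A:=S_{g_j}$ for a child $g_j$ that accepts $Y$. If $g=g_1\wedge g_2$, let
$A:=S_{g_1}\cup S_{g_2}$. In both cases $A\subseteq Y$, $|A|\le c$ and
$\tilde g(A)=1$. So $A$ contains a minterm of $\tilde g$, and this minterm has
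size at most $c/2$ because $Y$ is not bad.
\end{proof}

\subsection{The lower bound}
\label{sec:lb}

\begin{theorem}\label{thm:main}
Let $n$ be a sufficiently large prime, and let $k$ and $c$
satisfy~\eqref{eq:params}. Every monotone circuit for $\fhr$ has size greater
than $2^{c/2}/3$. In particular, when $c=\Theta(\sqrt n/\log n)$, as
in~\cite{CKR}, the size is $2^{\Omega(\sqrt n/\log n)}$.
\end{theorem}

\begin{proof}
Suppose that $C$ computes $\fhr$ and has size $s\le2^{c/2}/3$. As $\fhr$ is
not a single variable, the output node is a gate, and so $\tilde C$ is closed.
By Lemmas~\ref{lem:test}(b) and~\ref{lem:negative},
\[
  \Pr[\tilde C(\rN)=1]\le o(1)+s\,2^{-c}<1 .
\]
Thus $\tilde C$ rejects some input, and all its minterms are nonempty. By
Corollary~\ref{cor:few} with $a=1$, the input $\rY$ contains a minterm of
$\tilde C$ of size at most $c/2$ with probability at most $1/2$.
Lemma~\ref{lem:positive} now gives
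\[
  \Pr[\fhr(\rY)=1]\le \frac12+s\,2^{-c/2}\le\frac56,
\]
which contradicts Lemma~\ref{lem:test}(a).
\end{proof}

\subsection{Do weaker cores give better bounds?}

This subsection is not needed for the lower bound. Cavalar, Kumar and
Rossman~\cite[Section~5]{CKR} point out that their argument does not need the
core to be the intersection of a subfamily. It is enough that the core be a
proper subset of one member, and they ask whether this relaxation allows a
better bound than Theorem~\ref{thm:robust}. Isolation shows that it does.

\begin{proposition}\label{prop:weak}
Let $\rho,\eps\in(0,1/2]$, and let $\calF$ be a family of more than
$(2\lceil\log(1/\eps)\rceil/\rho)^\ell$ sets of size $\ell$. Then some proper
subset $K$ of a member of $\calF$ satisfies~\eqref{eq:robust}.
\end{proposition}

\begin{proof}
Take $t=\lceil\log(1/\eps)\rceil$ and $p=\rho/t$, let $\rW$ be $p$-random, and
let $h$ be the function whose minterms are the members of $\calF$. The proof
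of Lemma~\ref{lem:isolation} is valid for every $p$, and it applies closedness
only to sets of the form $S\setminus\{i\}$ with $S$ a minterm and $i\in S$.
Since $|\calF|(p/2)^\ell>1$, one such set $K$ has $\Pr[h(K\cup\rW)=0]<1/2$. A
union of $t$ independent copies of $\rW$ is $\rho'$-random for some
$\rho'\le\rho$. By monotonicity, $\Pr[h(K\cup\rU)=0]<2^{-t}\le\eps$.
\end{proof}

For $\rho=\eps=1/2$ this bound is $4^\ell$, whereas there are families of
$(\log\ell)^{\ell(1-o(1))}$ sets with no robust sunflower~\cite{ALWZ}. The
dependence on $\eps$, however, cannot be improved. Let $\rho=1/2$, take $\ell$
disjoint blocks of size $m=\lfloor\log(1/\eps)\rfloor$, and let $\calF$
consist of the $m^\ell$ sets with one element from each block. A proper subset
of a member misses some block, and $\rU$ misses that block with probability
$2^{-m}\ge\eps$, so~\eqref{eq:robust} fails. Since the lower bound needs an
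exponentially small $\eps$, weaker cores make its proof simpler but do not
raise its exponent.

\section{Further directions}

Our proof stops at the same point as that of~\cite{CKR}. The closure step
needs $t=\Omega(c\log n)$, the negative test needs $k=\Omega(c\log n)$, and
Corollary~\ref{cor:few} needs $kt=O(n)$. Together these force
$c=O(\sqrt n/\log n)$. Going beyond the exponent $1/2$ will take another idea.

We have not treated the two other results of~\cite{CKR}, on clique and on
arithmetic circuits. It would be interesting to see whether isolation also
shortens the recent lower bounds for clique and
matching~\cite{BM,dRV,CGRSS,RaoMatching}.

Finally, we used the full independence of the negative test distribution, both
in Harris's inequality and in splitting $\rN$ into sparse sets. A version of
Lemmas~\ref{lem:closure} and~\ref{lem:isolation} for distributions with
bounded independence could stand in for the derandomized sunflower lemmas
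studied in~\cite{CFMSY2}.

\appendix

\section{Proof of Lemma~\ref{lem:harris}}
\label{app:harris}

This is the textbook argument. An intersection of decreasing events is
decreasing, so it suffices to show that $\E[uv]\ge\E[u]\,\E[v]$ for any two
decreasing real functions $u,v$ of a $p$-random set $\rW\subseteq[n]$. We use
induction on $n$, the case $n=0$ being trivial. Let $u_0,v_0$ be the means of
$u,v$ given $n\notin\rW$, and let $u_1,v_1$ be their means given $n\in\rW$.
Then $u_0\ge u_1$ and $v_0\ge v_1$. Applying the induction hypothesis under
each of the two conditions, we get
\[
  \E[uv]\ge(1-p)\,u_0v_0+p\,u_1v_1
  =\E[u]\,\E[v]+p(1-p)(u_0-u_1)(v_0-v_1)
  \ge\E[u]\,\E[v].
\]
This completes the proof. \qed

\end{document}
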